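\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\bn}{\mathbb N}
\newcommand{\be}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ave}{\operatorname{Ave}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Big\lVert #1\Big\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Subspaces of $L_p$ and the spaces $R^\alpha_p$]{Subspaces of $L_p$ that embed into no Bourgain--Rosenthal--Schechtman space}
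\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $2<p<\infty$. Start with the constant functions and repeat two operations transfinitely: take the disjoint sum of two copies of a space, and take the independent sum of the spaces obtained so far. The result is the family $(R^\alpha_p)_{\alpha<\omega_1}$ of Bourgain, Rosenthal and Schechtman~\cite{BRS}. These spaces are complemented in $L_p$ and none of them contains $L_p$. Together, however, they are as large as $L_p$: a separable Banach space containing all of them must contain $L_p$.

At the bottom of the hierarchy there is a good structure theory, in which a subspace of $L_p$ either embeds into a given small space or contains the next one. An infinite-dimensional subspace is isomorphic to $\ell_2$ or contains $\ell_p$~\cite{KP}. It embeds into $\ell_p$ or contains $\ell_2$~\cite{JO}. By a theorem of Haydon, Odell and Schlumprecht~\cite{HOS}, it embeds into $\ell_p\oplus\ell_2$ or contains $\ell_p(\ell_2)$. The concluding remarks of~\cite{HOS} record the corresponding question for the top of the hierarchy.
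\begin{quote}
\emph{If $X$ is a subspace of $L_p$ which does not contain $L_p$, does $X$ embed into $R^\alpha_p$ for some $\alpha<\omega_1$?}
\end{quote}
The closest earlier result that we know is due to Alspach~\cite{A}, who proved that the tensor square $X_p\otimes X_p$ of Rosenthal's space is not isomorphic to a \emph{complemented} subspace of any $R^\alpha_p$. This does not bear on the question, since $X_p\otimes X_p$ embeds into $\ell_p(\ell_2)$ (see~\cite{AT}), and hence into $R^{\omega\cdot2}_p$. More recent work on the spaces $R^\alpha_p$ treats their ordinal indices~\cite{DK}, their coordinate systems~\cite{KM}, and their analogues in other function spaces~\cite{KMS}.

We show that the answer is negative for every $p>2$. The main results are Theorems~\ref{thm:all-p} and~\ref{thm:complemented} in Section~\ref{section:main}. The first gives a counterexample which is an $\ell_p$-sum of spaces isomorphic to $\ell_2$. The second shows that, for $p\neq4$, there is a counterexample which is complemented in $L_p$ and has an unconditional basis. This second space also fails to embed into any tensor product of the spaces $R^\alpha_p$, and into any space spanned by a compact family of Walsh functions.

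The method has a parallel in the game of Odell, Schlumprecht and Zs\'ak~\cite{OSZ}. In that game each move produces an index as well as a vector far out in the space, and the estimate required of the vectors depends on the indices that were played. The estimates therefore need not be subsymmetric. They are turned into statements about coordinates by a blocking, in which every outcome is located by its indices. In~\cite{OSZ} this is used to construct embeddings, whereas our aim is to rule them out. We attach a positive function $v_\gamma\in L_{p/2}$ to each index $\gamma$, and we ask that vectors played with indices $\gamma_1,\gamma_2,\dots$ satisfy
\[
\Bignorm{\sum_j a_jx_j}\approx\Bignorm{\sum_j a_j^2v_{\gamma_j}}_{p/2}^{1/2}.
\]
We then find families $(v_\gamma)$ for which such estimates cannot hold in $R^\alpha_p$. The use of weak limits of squares to study subspaces of $L_p$ is taken from~\cite{HOS}.

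Section~\ref{section:applications} contains some consequences and the cases that remain open. Section~\ref{section:prelim} fixes the notation and describes the positive functions that can arise inside $R^\alpha_p$. It ends with the blocking result (Proposition~\ref{prop:blocking}), which resembles \cite[Proposition~5]{OSZ}. In Section~\ref{section:xv} we introduce the spaces $X(V)$, define the two examples, and show that they do not contain $L_p$.

\section{Definitions and preliminary results}
\label{section:prelim}

Scalars are real, and embeddings are isomorphic embeddings. The \emph{distortion} of an embedding $J$ is $\norm J\norm{J^{-1}}$. Throughout, $2<p<\infty$ and $q=p/2$. We fix a non-principal ultrafilter $\cU$ on $\bn$, and write $[\bn]^k$ for the set of increasing $k$-tuples.

We use two inequalities for non-negative functions. The first is
\begin{equation}\label{eq:super}
\sum_j\norm{f_j}_q^q\leq\Bignorm{\sum_jf_j}_q^q .
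\end{equation}
The second is Rosenthal's inequality~\cite{R}: there is $K=K(q)\geq1$ such that independent non-negative random variables satisfy
\begin{equation}\label{eq:ros}
\Bignorm{\sum_jf_j}_q\leq K\Big(\sum_j\be f_j+\Big(\sum_j\norm{f_j}_q^q\Big)^{1/q}\Big).
\end{equation}

For a countable set $\Gamma$ let $\Delta=\{-1,1\}^\Gamma$ with its Haar measure. For a finite $A\subset\Gamma$, the \emph{Walsh function} $r_A$ is the product of the coordinates in $A$. The \emph{spectrum} of a function or measure on $\Delta$ is the family of those $A$ at which its Walsh coefficient is non-zero. For $S\subset\Gamma$, let $\be_S$ be the conditional expectation onto the coordinates in $S$. A family $\cF$ of finite subsets of $\Gamma$ is \emph{compact} if it is closed in $\{0,1\}^\Gamma$. We let $W_p(\cF)$ be the closed span of $\{r_A:A\in\cF\}$ in $L_p(\Delta)$.

A \emph{forest} is a countable partially ordered set $T$ in which the predecessors of each node form a finite chain. It is \emph{well-founded} if it has no infinite chain. In that case the chains of $T$ form a compact family $\cF_T$ with $\Gamma=T$, and we put $R_p(T)=W_p(\cF_T)$. Adding a least element to $T$ replaces $R_p(T)$ by the disjoint sum of two copies of it. A disjoint union of forests gives the independent sum. Hence, as observed in~\cite{BRS}, each $R^\alpha_p$ is isometric to $R_p(T)$ for some well-founded forest $T$.

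\begin{defn}
Let $C\geq1$. A \emph{$C$-cone} is a closed convex cone $\cC\subset L_q^+(\mu)\times L_q^+(\nu)$ such that
\[
C^{-1}\norm f_q\leq\norm g_q\leq C\norm f_q\qquad\text{for all }(f,g)\in\cC .
\]
\end{defn}

Being convex, a $C$-cone is weakly closed. This is what allows us to pass to weak limits without losing lower estimates.

For $x\in L_p(\mu;\ell_2)$ we write $\abs x$ for the pointwise norm of $x$. We regard $L_p(\mu)$ as a subspace of $L_p(\mu;\ell_2)$.

\begin{lem}\label{lem:cone}
Let $J$ embed a subspace $X$ of $L_p(\mu;\ell_2)$ into $L_p(\nu;\ell_2)$ with distortion $\lambda$, and normalize $J$ so that $\norm J=\norm{J^{-1}}$. Then the closed convex cone $\cC_J$ generated by the pairs $(\abs x^2,\abs{Jx}^2)$, $x\in X$, is a $p\lambda$-cone.
\end{lem}

\begin{proof}
Khintchine's inequality in Hilbert space, applied pointwise, gives
\[
\Bignorm{\sum_j\abs{x_j}^2}_q\leq\Big(\be\Bignorm{\sum_j\pm x_j}_p^p\Big)^{2/p}\leq p\Bignorm{\sum_j\abs{x_j}^2}_q
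\]
for every finite family $(x_j)$. Apply this to $(x_j)$ and to $(Jx_j)$. The required inequalities follow for finite sums of generating pairs, and they pass to the norm closure.
\end{proof}

The next lemma is an instance of Meyer's localization principle for Riesz sets~\cite{M}. We include the short proof.

\begin{lem}\label{lem:riesz}
A measure on $\Delta$ whose spectrum is contained in a compact family $\cG$ is absolutely continuous.
\end{lem}

\begin{proof}
For finite sets $A\subset S\subset\Gamma$, let $\Pi_{A,S}$ be the operator on measures which keeps the coefficients at those $B$ with $B\cap S=A$, and annihilates the others. It is a finite linear combination of translations, so it preserves both absolute continuity and singularity.

Let $\mu$ have spectrum in $\cG$, and let $\mu_s$ be its singular part. If $A\notin\cG$, then there is a finite $S\supset A$ such that no $B\in\cG$ satisfies $B\cap S=A$. Then $\Pi_{A,S}\mu=0$, and hence $\Pi_{A,S}\mu_s=0$. So the spectrum of $\mu_s$ lies in $\cG$.

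If $\mu_s\neq0$, its spectrum is a non-empty subset of a countable compact space, and so has an isolated point $A$. For a suitable $S$, the singular measure $\Pi_{A,S}\mu_s$ is then a non-zero multiple of $r_A$, which is impossible.
\end{proof}

\begin{cor}\label{cor:fragment}
Let $\cA$ be a non-empty bounded subset of $L_1(\Delta)$ whose elements have spectrum in a compact family $\cG$, and let $\ve>0$. Then there is a $w^*$-open set $O\subset C(\Delta)^*$ such that $\cA\cap O$ is non-empty and has $L_1$-diameter at most $\ve$.
\end{cor}

\begin{proof}
The $w^*$-closure of $\cA$ is compact, and by Lemma~\ref{lem:riesz} it lies in the separable space $L_1(\Delta)$. So it is covered by countably many closed balls of radius $\ve/2$. These balls are $w^*$-closed. By Baire's theorem one of them contains a non-empty relatively open subset of the closure, and this subset meets $\cA$.
\end{proof}

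For a forest we can say more. Let $T$ be a well-founded forest, and let $P_q(T)$ be the set of non-negative functions in $L_q(\Delta)$ with spectrum in $\cF_T$.

\begin{lem}\label{lem:squares}
If $(y_l)$ is weakly null in $R_p(T)$, then every weak cluster point of $(y_l^2)$ in $L_q$ belongs to $P_q(T)$.
\end{lem}

\begin{proof}
Let $D\subset T$ be a finite set containing two incomparable nodes $\sigma$ and $\tau$. The coefficient of $y_l^2$ at $D$ is $\sum\hat y_l(A)\hat y_l(B)$, where the sum is over chains $A,B$ with $A\mathbin\triangle B=D$. In each such pair, one chain contains $\sigma$ and the other contains $\tau$. An element of $A\cap B$ is comparable to both nodes, and so precedes both. Hence there are only finitely many such pairs, and the sum tends to $0$.
\end{proof}

Call $S\subset T$ \emph{hereditary} if it contains the predecessors of its elements, and let $\partial S$ be the set of minimal elements of $T\setminus S$. Put $T_\tau=\{\sigma:\sigma\geq\tau\}$. For hereditary $S$, the sets $T_\tau$, $\tau\in\partial S$, partition $T\setminus S$.

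\begin{lem}\label{lem:decomposition}
To each $w\in P_q(T)$ one can assign functions $w^\tau\geq0$, $\tau\in T$, with the following property. For every finite hereditary set $S$,
\[
w=w^S+\sum_{\tau\in\partial S}w^\tau\qquad\text{in }L_q,
\]
where $w^S\geq0$ depends only on the coordinates in $S$, and $w^\tau$ depends only on those in $S\cup T_\tau$.
\end{lem}

\begin{proof}
Let $Q$ be the set of predecessors of $\tau$, and put $d_\tau=\be_{Q\cup T_\tau}w-\be_Qw$. This is the part of the Walsh series of $w$ indexed by the chains that meet $T_\tau$. Let $e_\tau\geq0$ be the essential supremum of $-d_\tau$ over the coordinates in $T_\tau$. It is a function of the coordinates in $Q$. Put $w^\tau=d_\tau+e_\tau$.

A chain not contained in $S$ meets exactly one $T_\tau$ with $\tau\in\partial S$. So for each finite $D\subset\partial S$, the function $\be_Sw+\sum_{\tau\in D}d_\tau$ is a conditional expectation of $w$. In particular it is non-negative. Since the sets $T_\tau$ are disjoint, we may take essential infima separately, and obtain $\sum_{\tau\in D}e_\tau\leq\be_Sw$. Put $w^S=\be_Sw-\sum_{\tau\in\partial S}e_\tau$. The result follows by martingale convergence.
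\end{proof}

We now come to the blocking. It shows that, for a suitable choice of indices, a function attached to a $k$-tuple is essentially carried by $k$ blocks of $\partial S$, one for each index.

\begin{prop}\label{prop:blocking}
Let $k,N\in\bn$, let $\Lambda$ be a finite set, and let $(w_{i,a})$, $i\in[\bn]^k$, $a\in\Lambda$, be a bounded family in $P_q(T)$. Then there are a finite hereditary set $S$, a set $I\subset\bn$ of size $N$, and disjoint finite sets $B_n\subset\partial S$, $n\in I$, such that the following hold for all increasing $k$-tuples $i,i'$ from $I$ and all $a\in\Lambda$.
\begin{enumerate}
\item[(a)] $\norm{\be_Sw_{i,a}-\be_Sw_{i',a}}_q\leq1$.
\item[(b)] $\sum\big\{\norm{w_{i,a}^\tau}_q^q:\tau\in\partial S\setminus(B_{i_1}\cup\dots\cup B_{i_k})\big\}\leq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta=1/(2k+1)$. For $i\in[\bn]^k$ put $z_i(\tau)=\sum_a\norm{w^\tau_{i,a}}_q^q$. For shorter tuples define recursively $z_i(\tau)=\lim_{n,\cU}z_{(i,n)}(\tau)$. By Lemma~\ref{lem:decomposition} and~\eqref{eq:super}, the sums $\sum_{\tau\in\partial S}z_i(\tau)$ are bounded uniformly in $S$ and $i\in[\bn]^k$. The same bound then holds for the shorter tuples.

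In particular, $z_\emptyset$ is summable over the minimal nodes of $T$, and over the immediate successors of any node. From each of these countably many sets select a finite subset, so that the sum of $z_\emptyset$ over all unselected nodes is less than $\delta$. Let $S$ consist of the selected nodes all of whose predecessors are selected. By K\"onig's lemma $S$ is finite, and
\[
\sum_{\tau\in\partial S}z_\emptyset(\tau)<\delta .
\]
Put $x_{i,a}=\be_Sw_{i,a}$. These functions form a bounded subset of a finite-dimensional space, so we can extend the definition to shorter tuples $i$ by limits along $\cU$, as before.

We choose $n_1<\dots<n_N$ and finite sets $\emptyset=D_0\subset D_1\subset\dots\subset D_N\subset\partial S$. At step $m$, let $i$ range over the increasing tuples from $\{n_1,\dots,n_{m-1}\}$ of length less than $k$, including the empty one. First choose $n_m$ so that, for all such $i$ and all $a$,
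\[
\sum_{\tau\in D_{m-1}}\abs{z_{(i,n_m)}(\tau)-z_i(\tau)}<\delta\qquad\text{and}\qquad\norm{x_{(i,n_m),a}-x_{i,a}}_q<\delta .
\]
Then choose $D_m$ so that $\sum_{\tau\in\partial S\setminus D_m}z_{(i,n_m)}(\tau)<\delta$ for all such $i$. Put $I=\{n_1,\dots,n_N\}$ and $B_{n_m}=D_m\setminus D_{m-1}$.

For a $k$-tuple $i$ from $I$ we have $\norm{x_{i,a}-x_{\emptyset,a}}_q\leq k\delta$, which gives~(a). Let $\rho_l$ be the sum of $z_{(i_1,\dots,i_l)}$ over $\partial S\setminus(B_{i_1}\cup\dots\cup B_{i_l})$. If $i_l=n_m$, split this sum into its parts inside $D_{m-1}$ and outside $D_m$. This gives $\rho_l\leq\rho_{l-1}+2\delta$. Since $\rho_0<\delta$, we get $\rho_k\leq1$, which proves~(b).
\end{proof}

\section{The spaces $X(V)$}
\label{section:xv}

Let $\mu$ be a separable $\sigma$-finite measure, and let $V=(v_\gamma)$ be a countable family of non-zero functions in $L_q^+(\mu)$. Let $(\delta_{\gamma,l})$ be an orthonormal basis of $\ell_2$ indexed by the pairs $(\gamma,l)$, $l\in\bn$. We define $X(V)$ to be the closed span in $L_p(\mu;\ell_2)$ of the vectors $e_{\gamma,l}=v_\gamma^{1/2}\delta_{\gamma,l}$. Thus
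\[
\Bignorm{\sum_{\gamma,l}a_{\gamma,l}e_{\gamma,l}}=\Bignorm{\sum_{\gamma,l}a_{\gamma,l}^2v_\gamma}_q^{1/2}.
\]
The basis $(e_{\gamma,l})$ is $1$-unconditional, and for each index $\gamma$ the sequence $(e_{\gamma,l})_l$ is weakly null. Replacing the $\delta_{\gamma,l}$ by independent Gaussian variables shows that $X(V)$ is isometric to a subspace of $L_p$. Let $\cK(V)$ be the closed convex cone in $L_q(\mu)$ generated by $V$. Then $\abs x^2\in\cK(V)$ for all $x\in X(V)$.

\begin{lem}\label{lem:Lp-inside}
Suppose that $L_p$ embeds into $X(V)$. Then there are a $C$-cone $\cC$ and a finitely additive map $A\mapsto u_A\in\cK(V)$, defined on the algebra generated by the dyadic intervals of $[0,1)$, such that $(\one_A,u_A)\in\cC$ for all $A$.
\end{lem}

\begin{proof}
Let $J$ be the embedding, let $\cC=\cC_J$, and let $h_I$ be the Haar function with $h_I^2=\one_I$. For large $n$ put $u_{A,n}=\sum\abs{Jh_I}^2$, where the sum is over the dyadic intervals $I\subset A$ of length $2^{-n}$. Then $(\one_A,u_{A,n})\in\cC$, so the sequence $(u_{A,n})_n$ is bounded. Let $u_A$ be its weak limit along $\cU$.
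\end{proof}

We now define the two examples.

\begin{defn}
For $k\geq2$, let $(\eta_n)$ be independent random variables on a probability space $\Omega_k$, uniformly distributed on $\{1,\dots,k\}$. Let $V_k$ be the family
\[
v_{i,a}=\prod_{j=1}^k k\,\one_{\{\eta_{i_j}=a_j\}},\qquad i\in[\bn]^k,\quad a\in\{1,\dots,k\}^k .
\]
We put $X=\big(\bigoplus_{k\geq2}X(V_k)\big)_{\ell_p}$.
\end{defn}

Each $v_{i,a}$ has integral $1$ and is bounded by $k^k$. Hence
\begin{equation}\label{eq:hilbertian}
\norm f_1\leq\norm f_q\leq k^k\norm f_1\qquad\text{for all }f\in\cK(V_k),
\end{equation}
and so $X(V_k)$ is isomorphic to $\ell_2$. Note that $X=X(V)$, where $V$ is the union of the families $V_k$ on the disjoint union of the spaces $\Omega_k$.

\begin{prop}\label{prop:X-small}
$L_p$ does not embed into $X$.
\end{prop}

\begin{proof}
Otherwise, take $(u_A)$ and $C$ from Lemma~\ref{lem:Lp-inside}, and put $u=u_{[0,1)}$. Let $I$ range over the dyadic intervals of length $2^{-n}$. Then $\sum_I\norm{u_I}_q^q\geq C^{-q}$ and $\norm{u_I}_q\leq C2^{-n/q}$. Choose $k_0$ with $\sum_{k>k_0}\norm{u\one_{\Omega_k}}_q^q\leq C^{-q}/2$. By~\eqref{eq:super} and~\eqref{eq:hilbertian},
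\[
C^{-q}\leq\sum_I\norm{u_I}_q^q\leq\frac{C^{-q}}2+\big(C2^{-n/q}\big)^{q-1}\sum_{k\leq k_0}k^k\norm{u\one_{\Omega_k}}_1 .
\]
This fails for large $n$.
\end{proof}

\begin{defn}
Let $\bn^{<\omega}$ be the tree of all finite sequences of positive integers, ordered by extension $\preceq$. Let $\xi_s$, $s\neq\emptyset$, be independent random variables taking the values $0$ and $1$ with probability $1/2$. Put
\[
v_t=\prod_{\emptyset\neq s\preceq t}2\xi_s\quad(t\in\bn^{<\omega}),\qquad Y=X\big((v_t)_{t\in\bn^{<\omega}}\big).
\]
\end{defn}

Thus $v_\emptyset=1$. If $t$ has length $\abs t$, then $2^{-\abs t}v_t$ is the indicator of a set of probability $2^{-\abs t}$. As $n\to\infty$, we have $v_{(t,n)}\to v_t$ weakly in $L_r$ for every $r<\infty$.

\begin{prop}\label{prop:Y-small}
$Y$ is isomorphic to a complemented subspace of $L_p$, and $L_p$ does not embed into $Y$.
\end{prop}

\begin{proof}
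As in~\cite{BRS}, complementation comes from Stein's inequality~\cite{St}. This says that if $\be_j$ are the conditional expectations onto a linearly ordered family of $\sigma$-algebras, then the map $(f_j)\mapsto(\be_jf_j)$ is bounded on $L_p(\ell_2)$ by a constant $C_p$.

Let $\be_t$ be the conditional expectation onto the $\xi_s$ with $s\preceq t$. Consider two linear orders on $\bn^{<\omega}$ which extend $\preceq$: the lexicographic order, and the lexicographic order obtained after reversing the order of $\bn$. Their intersection is $\preceq$. So $\be_t=\be'_t\be''_t$, where each of the families $(\be'_t)$ and $(\be''_t)$ comes from linearly ordered $\sigma$-algebras. Therefore Stein's inequality holds for $(\be_t)$ with constant $C_p^2$.

Take random signs $\ve_{t,l}$, independent of each other and of the $\xi_s$. By Khintchine's inequality, $Y$ is isomorphic to the closed span of the functions $v_t^{1/2}\ve_{t,l}$. For $f$ in $L_p$ of the product space, let $f_{t,l}$ be the average of $f\ve_{t,l}$ over the signs. By Bessel's inequality, $\norm{(\sum f_{t,l}^2)^{1/2}}_p\leq\norm f_p$. The set $\{v_t>0\}$ is an atom of the $\sigma$-algebra of $\be_t$. Hence
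\[
f\mapsto\sum_{t,l}\one_{\{v_t>0\}}(\be_tf_{t,l})\,\ve_{t,l}
\]
is a projection onto that span, of norm at most $\sqrt p\,C_p^2$.

For the second assertion, put $h_\emptyset=1$ and $h_{(t,n)}=v_{(t,n)}-v_t=v_t(2\xi_{(t,n)}-1)$. In any enumeration compatible with $\preceq$, the $h_s$ form a martingale difference sequence. So they form an unconditional basic sequence in $L_q$~\cite{B}. Since $v_t=\sum_{s\preceq t}h_s$, every element of the closed convex cone generated by the $v_t$ has non-negative coefficients with respect to $(h_s)$.

Suppose that $L_p$ embeds into $Y$, and take $(u_A)$ and $C$ from Lemma~\ref{lem:Lp-inside}. The coefficients of each $u_A$ lie between $0$ and those of $u_{[0,1)}$. By unconditionality, the $u_A$ form a relatively norm compact set. Take independent dyadic sets $A_n$ of measure $\rho=2^{-m}$. After passing to a subsequence, $u_{A_n}\to u$ in norm, and so $\norm u_q\geq C^{-1}\rho^{1/q}$. On the other hand, the Ces\`aro means of $(\one_{A_n})$ converge to $\rho$ in $L_q$, so $\norm u_q\leq C\rho$. For large $m$ this is a contradiction.
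\end{proof}

\section{Non-embedding theorems}
\label{section:main}

We can now state the main results.

\begin{thm}\label{thm:all-p}
Let $2<p<\infty$. The space $X$ is a subspace of $L_p$ which does not contain $L_p$, and which does not embed into $R^\alpha_p$ for any $\alpha<\omega_1$.

More precisely, there is $c_p>0$ such that, for every well-founded forest $T$, every embedding of $X(V_k)$ into $R_p(T)$ has distortion at least
\[
c_p\,k^{\min\{1/p,\ 1/2-1/p\}}.
\]
\end{thm}

\begin{thm}\label{thm:complemented}
Let $2<p<\infty$ and $p\neq4$. The space $Y$ has an unconditional basis, is isomorphic to a complemented subspace of $L_p$, and does not contain $L_p$. It does not embed into $W_p(\cF)$ for any compact family $\cF$. In particular, it does not embed into any $R^\alpha_p$.
\end{thm}

By Propositions~\ref{prop:X-small} and~\ref{prop:Y-small}, only the statements about embeddings of $X(V_k)$ and $Y$ remain to be proved.

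In the first proof we show that each of the $k$ indices needs its own part of the forest. These $k$ parts then add up to too much on the constant function.

\begin{proof}[Proof of Theorem~\ref{thm:all-p}]
Let $J\colon X(V_k)\to R_p(T)$ have distortion $\lambda$, and put $C=p\lambda$. Let $w_{i,a}$ be a weak cluster point of $\big((Je_{(i,a),l})^2\big)_l$. By Lemmas~\ref{lem:cone} and~\ref{lem:squares}, $w_{i,a}\in P_q(T)$, and $(v_{i,a},w_{i,a})$ belongs to the $C$-cone $\cC_J$. We shall prove that
\begin{equation}\label{eq:alternative}
k^{1-1/q}<16KC^2\qquad\text{or}\qquad k\leq(2C^2)^q,
\end{equation}
which gives the stated bound. Assume that the first inequality fails.

Let $M=\sup_{i,a}\norm{w_{i,a}}_q^q$. Choose $N$ so large that
\[
N^{1-q}M\leq1\qquad\text{and}\qquad\Bignorm{\frac1N\sum_{n=1}^Nk\one_{\{\eta_n=1\}}}_q^k\leq2 .
\]
Apply Proposition~\ref{prop:blocking} with $kN$ in place of $N$, to obtain $S$, $I$ and $(B_n)$. Split $I$ into successive sets $I_1<\dots<I_k$ of size $N$, and put $\cI=I_1\times\dots\times I_k$.

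For fixed $a$, the average of $v_{i,a}$ over $i\in\cI$ is a product of $k$ independent factors, and has norm at most $2$. So the corresponding average of $w_{i,a}$ has norm at most $2C$. By Proposition~\ref{prop:blocking}(a),
\begin{equation}\label{eq:mean}
\norm{\be_Sw_{i,a}}_q\leq2C+1\leq3C\qquad\text{for all }i\in\cI\text{ and all }a .
\end{equation}

Fix $j,c\in\{1,\dots,k\}$ and $n\in I_j$. Let $\Ave$ denote the average over all $(i,a)$ with $i\in\cI$, $i_j=n$ and $a_j=c$. Averaging over the other entries of $a$ gives $\Ave v_{i,a}=k\one_{\{\eta_n=c\}}$. Hence $F=\Ave w_{i,a}$ satisfies
\begin{equation}\label{eq:F-large}
\norm F_q\geq C^{-1}k^{1-1/q}.
\end{equation}
Put $H^\tau=\Ave w^\tau_{i,a}$. By Lemma~\ref{lem:decomposition},
\[
F=\Ave w^S_{i,a}+G_{j,n,c}+\sum_{\tau\in\partial S\setminus B_n}H^\tau,\qquad\text{where }G_{j,n,c}=\sum_{\tau\in B_n}H^\tau .
\]

We show that $G_{j,n,c}$ carries a fixed proportion of the norm of $F$. For $\tau\in\partial S\setminus B_n$ write $H^\tau=H^\tau_1+H^\tau_2$, where $H_1^\tau$ is the contribution of those $(i,a)$ for which $\tau\in B_{i_1}\cup\dots\cup B_{i_k}$. The sets $B_m$ are disjoint and $\tau\notin B_n$, so these pairs form a proportion at most $1/N$ of the average. H\"older's inequality and~\eqref{eq:super} give
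\[
\sum_\tau\norm{H^\tau_1}_q^q\leq N^{1-q}\Ave\sum_\tau\norm{w^\tau_{i,a}}_q^q\leq N^{1-q}M\leq1 .
\]
By convexity and Proposition~\ref{prop:blocking}(b), also $\sum_\tau\norm{H_2^\tau}_q^q\leq1$.

The functions $H^\tau$ are conditionally independent given the coordinates in $S$. Moreover, $\Ave w^S_{i,a}$ and $\sum_\tau\be_SH^\tau$ are both at most $\be_SF$, which has norm at most $3C$ by~\eqref{eq:mean}. Applying~\eqref{eq:ros} conditionally, we obtain
\[
\norm{F-G_{j,n,c}}_q\leq3C+K(3C+2)\leq8KC .
\]
Together with~\eqref{eq:F-large} and our assumption, this yields
\begin{equation}\label{eq:G-large}
\norm{G_{j,n,c}}_q^q\geq(2C)^{-q}k^{q-1}.
\end{equation}

Now fix $i\in\cI$. Let $g_{i,j,c}$ be the average of $\sum_{\tau\in B_{i_j}}w^\tau_{i,a}$ over those $a$ with $a_j=c$. Since the blocks are disjoint,
\[
\frac1k\sum_{j,c}g_{i,j,c}\leq k^{-k}\sum_aw_{i,a}.
\]
The right-hand side has norm at most $C$, because $k^{-k}\sum_av_{i,a}=1$. So~\eqref{eq:super} gives
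\[
k^{-q}\sum_{j,c}\norm{g_{i,j,c}}_q^q\leq C^q .
\]
Finally, $G_{j,n,c}$ is the average of $g_{i,j,c}$ over those $i\in\cI$ with $i_j=n$. Average the last inequality over $i\in\cI$, and use convexity and~\eqref{eq:G-large}. We get
\[
k^{-q}\cdot k^2\cdot(2C)^{-q}k^{q-1}\leq C^q,
\]
which is the second inequality in~\eqref{eq:alternative}.
\end{proof}

In the second proof we run a critical branching process on the indices. After $k$ generations its $q$-th moment has order $k^{q-1}$, whereas an embedding into $W_p(\cF)$ would force it to have order $k$. We use the Brezis--Lieb lemma~\cite{BL} in the following form. If $(h_n)$ is bounded in $L_q$ of a probability space and tends to $0$ in measure, then
\begin{equation}\label{eq:BL}
\norm{h+h_n}_q^q-\norm h_q^q-\norm{h_n}_q^q\to0\qquad\text{for every }h\in L_q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complemented}]
Suppose that $J\colon Y\to W_p(\cF)$ is an embedding. Then $\cC=\cC_J$ is a $C$-cone for some $C$. The second coordinates of its elements have spectrum in the family $\cG=\{A\mathbin\triangle B:A,B\in\cF\}$, which is compact. Put $r=\max\{2,q\}$.

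We first select points of $\cC$ which can be approximated from further down the tree. The fibres $\{w:(v_t,w)\in\cC\}$ are non-empty and weakly compact. Given non-empty weakly compact subsets $W_t$ of the fibres, put
\[
W'_t=\bigcap_m\overline{\bigcup_{n\geq m}W_{(t,n)}}^{\,w}.
\]
This set is non-empty and weakly compact. It lies in the fibre over $v_t$, because $v_{(t,n)}\to v_t$ weakly. Consider the families $(W_t)$ for which $W'_t\subset W_t$ for all $t$. The fibres themselves form one, and by compactness Zorn's lemma provides a minimal one. Since $(W'_t)$ is again such a family, the minimal family satisfies $W'_t=W_t$ for all $t$.

Call a pair $z=(v_t,w)$ with $w\in W_t$ a \emph{particle} of \emph{depth} $d=\abs t$. Its \emph{weight} is the pair $2^{-d}z\in\cC$, whose first coordinate is the indicator of a set of probability $2^{-d}$. By construction,
\begin{equation}\label{eq:deeper}
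\text{each particle of depth $d$ is a weak limit in $L_r\oplus L_q$ of particles of depth $d+1$.}
\end{equation}
Call a particle $(v,w)$ \emph{$\ve$-stable} if, for every $L$, the function $v$ lies in the closed convex hull in $L_r$ of
\[
\big\{v':(v',w')\text{ is a particle of depth at least $L$, and }\norm{w'-w}_1\leq\ve\big\}.
\]

\begin{lem}\label{lem:stable}
For every $\ve>0$, each particle lies in the closed convex hull in $L_r\oplus L_q$ of the $\ve$-stable particles.
\end{lem}

\begin{proof}
It is enough to show that every weakly open set $U$ containing a particle contains an $\ve$-stable one. We may shrink $U$ so that $\int w$ is bounded for $(v,w)\in U$. Apply Corollary~\ref{cor:fragment} to the second coordinates of the particles in $U$. We obtain a weakly open set $U'\subset U$ which contains a particle, and such that the second coordinates of the particles in $U'$ form a set of $L_1$-diameter at most $\ve$.

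By~\eqref{eq:deeper} and induction on $L$, each particle in $U'$ is in the weak closure of the particles in $U'$ of depth at least $L$. So each particle in $U'$ is $\ve$-stable.
\end{proof}

Fix $n_0\in\bn$ such that $\eta=1/n_0$ satisfies $\eta^{q-1}\leq C^{-2q}/2$. The next lemma replaces a fraction $\eta$ of one particle by random offspring.

\begin{lem}\label{lem:branch}
There is $c=c(p,C)>0$ with the following property. Let $(b,y)$ be the weight of a particle of depth $d$, and put $m=\eta2^{-d}$. Let $(f,g)$ be the sum of $\eta(b,y)$ and a finite non-negative combination of particles. Then there is a random finite family of particles, with finitely many possible outcomes and with total weight $(\beta,\gamma)$, such that
\[
(f',g')=(f,g)-\eta(b,y)+(\beta,\gamma)
\]
satisfies $\be\norm{f'}_1=\norm f_1$ and
\[
\frac m4\leq\be\norm{f'}_2^2-\norm f_2^2\leq2m,\qquad cm\leq\be\norm{g'}_q^q-\norm g_q^q\leq\frac mc .
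\]
\end{lem}

\begin{proof}
Let $(v,w)$ be the particle, so that $\eta(b,y)=m(v,w)$. Let $\ve>0$. By Lemma~\ref{lem:stable} there is a finite convex combination $\sum_u\mu_u(v_u,w_u)$ of $\ve$-stable particles whose coordinates are within $\ve$ of $v$ in $L_r$ and of $w$ in $L_q$. Choose $L$ with $2^{-L/2}\sum_u\norm{w_u}_1\leq\ve$.

For each $u$, choose finitely many particles $(v_{u\iota},w_{u\iota})$ of depths $d_{u\iota}\geq L$, and numbers $\mu_{u\iota}\geq0$ with sum $\mu_u$, such that
\[
\norm{w_{u\iota}-w_u}_1\leq\ve\qquad\text{and}\qquad\Bignorm{\sum_\iota\mu_{u\iota}v_{u\iota}-\mu_uv_u}_r\leq\ve\mu_u .
\]
Put $\theta_{u\iota}=m2^{d_{u\iota}}\mu_{u\iota}$. By listing a particle several times and dividing $\mu_{u\iota}$ among the copies, we may assume that $\theta_{u\iota}\leq1/2$. Let $\delta_{u\iota}$ be independent $\{0,1\}$-valued random variables with means $\theta_{u\iota}$. The offspring are the particles with $\delta_{u\iota}=1$, so that
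\[
(\beta,\gamma)=\sum_{u,\iota}\delta_{u\iota}2^{-d_{u\iota}}(v_{u\iota},w_{u\iota}),\qquad\sum_{u,\iota}\theta_{u\iota}2^{-d_{u\iota}}=m .
\]
Here $\be$ denotes the expectation over the $\delta_{u\iota}$ only. We show that a sufficiently small $\ve$ works.

We have $\int\be\beta=m$ and $\norm{\be\beta-\eta b}_r\leq2\ve$. The first of these gives $\be\norm{f'}_1=\norm f_1$. Also
\[
\be\norm{f'}_2^2=\norm{f-\eta b+\be\beta}_2^2+\sum_{u,\iota}\theta_{u\iota}(1-\theta_{u\iota})2^{-d_{u\iota}} .
\]
The first term tends to $\norm f_2^2$ as $\ve\to0$, and the second lies in $[m/2,m]$. This proves the estimate for $f'$.

Next, write
\[
\gamma-\eta y=\sum_{u,\iota}\delta_{u\iota}2^{-d_{u\iota}}(w_{u\iota}-w_u)+\sum_u\Big(\sum_\iota(\delta_{u\iota}-\theta_{u\iota})2^{-d_{u\iota}}\Big)w_u+m\Big(\sum_u\mu_uw_u-w\Big).
\]
Each inner sum in the middle term has mean $0$ and variance at most $2^{-L}$. Hence
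\begin{equation}\label{eq:L1-small}
\be\norm{\gamma-\eta y}_1\leq3\ve .
\end{equation}
Applying~\eqref{eq:ros} pointwise gives $\be\beta^q\leq K^q2^{q-1}\big((\be\beta)^q+\be\beta\big)$. Since $\norm{\eta b}_q^q\leq m$, it follows that
\begin{equation}\label{eq:gamma-upper}
\be\norm\gamma_q^q\leq C^q\,\be\norm\beta_q^q\leq(2KC)^qm+o(1)\qquad\text{as }\ve\to0 .
\end{equation}
In the other direction, \eqref{eq:super} and the choice of $\eta$ give
\begin{equation}\label{eq:gamma-lower}
\be\norm\gamma_q^q\geq C^{-q}m,\qquad\norm{\eta y}_q^q\leq C^q\eta^{q-1}m\leq C^{-q}m/2 .
\end{equation}

Let $\ve\to0$ along a sequence, with all the $\delta_{u\iota}$ defined on one probability space $\Sigma$. By~\eqref{eq:L1-small} and~\eqref{eq:gamma-upper}, the functions $\gamma-\eta y$ are bounded in $L_q(\Sigma\times\Delta)$ and tend to $0$ in measure. Apply~\eqref{eq:BL} to them twice, with $h=g$ and with $h=\eta y$. Subtracting the results, we get
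\[
\be\norm{g'}_q^q-\norm g_q^q=\be\norm\gamma_q^q-\norm{\eta y}_q^q+o(1).
\]
The estimate for $g'$ now follows from~\eqref{eq:gamma-upper} and~\eqref{eq:gamma-lower}.
\end{proof}

We now construct random finite families of particles, called generations. Let $(f_k,g_k)$ denote the total weight of generation $k$. Generation $0$ is a single particle of depth $0$, so $f_0=1$.

Given generation $k$, take its particles in turn, and apply Lemma~\ref{lem:branch} $n_0$ times to each of them, always to the current value of $(f,g)$. At the end the old particles have been removed completely, and their offspring form generation $k+1$. The numbers $m$ used in this round add up to $\norm{f_k}_1$. By induction, $\be\norm{f_k}_1=1$ and
\[
1+\frac k4\leq\be\norm{f_k}_2^2\leq1+2k,\qquad ck\leq\be\norm{g_k}_q^q\leq C^q+\frac kc .
\]
Every outcome $(f_k,g_k)$ belongs to $\cC$. Regard $f_k$ as a single random variable $Z_k$, depending both on the branching and on the $\xi_s$. Then there is $D$, independent of $k\geq1$, such that
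\[
\be Z_k=1,\qquad D^{-1}k\leq\be Z_k^2\leq Dk,\qquad D^{-1}k\leq\be Z_k^q\leq Dk .
\]
If $q<2$, H\"older's inequality gives $\be Z_k^q\leq(\be Z_k^2)^{q-1}\leq(Dk)^{q-1}$. If $q>2$, it gives $\be Z_k^q\geq(\be Z_k^2)^{q-1}\geq(k/D)^{q-1}$. Since $q\neq2$, we reach a contradiction for large $k$.
\end{proof}

\section{Applications and open cases}
\label{section:applications}

Schechtman~\cite{Sch} used tensor products to construct complemented subspaces of $L_p$, and Alspach's theorem shows that they produce spaces which are not complemented in any $R^\alpha_p$. One might therefore hope to save the dichotomy by allowing tensor products as well. For $p\neq4$ this does not help. Here the tensor product of subspaces of $L_p$ is the closed span of the product functions in $L_p$ of the product measure.

\begin{cor}
Let $2<p<\infty$ and $p\neq4$. The complemented subspace $Y$ of $L_p$ does not embed into any space $R^{\alpha_1}_p\otimes\dots\otimes R^{\alpha_n}_p$ with $n\in\bn$ and $\alpha_1,\dots,\alpha_n<\omega_1$.
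\end{cor}

\begin{proof}
Represent the factors by disjoint well-founded forests $T_1,\dots,T_n$. The tensor product is $W_p(\cF)$, where $\cF$ consists of the sets $A_1\cup\dots\cup A_n$ with $A_j$ a chain in $T_j$. This family is compact, so Theorem~\ref{thm:complemented} applies.
\end{proof}

Duality gives a statement about quotients when the exponent is below $2$.

\begin{cor}
Let $1<p'<2$ and $p'\neq4/3$. There is a complemented subspace of $L_{p'}$ with an unconditional basis which is neither isomorphic to $L_{p'}$ nor isomorphic to a quotient of any $R^\alpha_{p'}$.
\end{cor}

\begin{proof}
Let $p$ be the conjugate exponent. The orthogonal projection onto $R^\alpha_p$ is bounded on $L_p$ (see~\cite{BRS} and \cite[Theorem~3.3]{KM}). Hence the dual of $R^\alpha_{p'}$ is isomorphic to $R^\alpha_p$. By Theorem~\ref{thm:complemented}, $Y^*$ has the required properties.
\end{proof}

\begin{rem}
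The exception $p=4$ in Theorem~\ref{thm:complemented} is a real feature of the space $Y$. In that case $q=2$, and the functions $h_s$ from the proof of Proposition~\ref{prop:Y-small} are orthogonal. Therefore
\[
\Bignorm{\sum_{t,l}a_{t,l}e_{t,l}}^4=\sum_s\norm{h_s}_2^2\Big(\sum_{t\succeq s}\sum_la_{t,l}^2\Big)^2,
\]
and $Y$ is isometric to a subspace of $\ell_4(\ell_2)$.
\end{rem}

Theorem~\ref{thm:all-p} answers the question of the Introduction for all $p>2$, including $p=4$. We do not know whether a counterexample for $p=4$ can be chosen to be complemented. Our arguments also do not decide whether, for $1<p<2$, every complemented subspace of $L_p$ which is not isomorphic to $L_p$ embeds into some $R^\alpha_p$.

\end{document}
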